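\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\lsim}{\lessapprox}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Swan}{Swan}

\begin{document}

\title{On the distribution of the ternary and quaternary divisor functions to smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N37, 11L05, 11L07, 11T23}
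\keywords{Divisor functions, arithmetic progressions, exponent of distribution, Kloosterman sums, trace functions, van der Corput's method}

\begin{abstract}
We prove that $28/51=1/2+5/102$ is an exponent of distribution for $d_3$ to individual smooth squarefree moduli, where the previous value was $1/2+1/30$. For smooth squarefree moduli we also pass the exponent $1/2$, with a power saving, for the convolution of $d_2$ with any bounded sequence supported below $x^{1/2-\eps}$. It follows that $d_4$ is equidistributed a small power beyond $x^{1/2}$, up to an arbitrarily small relative error. The proofs apply the $q$-van der Corput method to operators instead of sums.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $d_k(n)$ count the ordered factorizations of $n$ into $k$ positive integers. For a finitely supported arithmetic function $f$ and $(a,q)=1$, put
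$$
E(f;q,a)=\sum_{n\equiv a\bmod q}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n),
$$
and write $E(f,x;q,a)$ when $f$ is truncated to $n\le x$. A number $\Theta$ is an \emph{exponent of distribution} for $d_k$ on a family of moduli if $E(d_k,x;q,a)\ll_{A,\eps} xq^{-1}(\log x)^{-A}$ for every $q\le x^{\Theta-\eps}$ in the family and every $a$. One expects $\Theta=1$. The Generalized Riemann Hypothesis gives $1/2$, and the central problem is to go past this value.

For $k=2$, Weil's bound gives $2/3$. For $k=3$, Friedlander and Iwaniec \cite{FI} reached $1/2+1/230$, and Heath-Brown \cite{HB} reached $1/2+1/82$. Fouvry, Kowalski and Michel \cite{FKM} obtained $1/2+1/46$ for prime moduli, and Xi \cite{Xi} obtained $1/2+1/34$ for smooth squarefree moduli. The best exponent known to us, for prime or for smooth moduli, is Sharma's $1/2+1/30$, valid for all squarefree moduli \cite{Sha}. Our first result increases the gain over $1/2$ by almost half for smooth moduli. An integer is \emph{$P$-smooth} if it has no prime factor exceeding $P$.

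\begin{theorem}\label{th3}
For every $\theta<28/51$ there exist $\eta,\delta>0$ such that
$$
E(d_3,x;q,a)\ll_\theta \frac{x^{1-\delta}}q
$$
for every $x\ge2$, every squarefree $x^\eta$-smooth $q\le x^\theta$ and every $a$ coprime to $q$.
\end{theorem}

\subsection{Four factors}
For $d_4$, the exponent $1/2$ goes back to Linnik (see the table in \cite{Par}). It has been exceeded after averaging over the residue class, by Parry \cite{Par}, or over smooth moduli, by Wei, Xue and Zhang \cite{WXZ} and Nguyen \cite{Ng}. We treat a single class to a single modulus.

\begin{theorem}\label{thconv}
For $0<\eta<1/100$ there exists $\delta>0$ with the following property. Let $|\beta_m|\le1$, with $\beta_m=0$ for $m>x^{1/2-6\eta}$. Then
$$
E(d_2\star\beta,x;q,a)\ll_\eta\frac{x^{1-\delta}}q
$$
for every squarefree $x^\eta$-smooth $q\le x^{1/2+\delta}$ and every $a$ coprime to $q$.
\end{theorem}

\begin{theorem}\label{th4}
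For $0<\eta<1/100$ there exist $\delta>0$ and $x_0$ such that
$$
\sum_{\substack{n\le x\\ n\equiv a\bmod q}}d_4(n)=\frac{1+O(\eta^{3/2})}{\varphi(q)}\sum_{\substack{n\le x\\(n,q)=1}}d_4(n)
$$
for every $x\ge x_0$, every squarefree $x^\eta$-smooth $q\le x^{1/2+\delta}$ and every $a$ coprime to $q$. The implied constant is absolute.
\end{theorem}

These results fall short of what one would like in two ways. They give nothing for prime moduli. Moreover, Theorem \ref{th4} does not give $d_4$ an exponent of distribution above $1/2$, because its relative error does not tend to zero for fixed $\eta$. That error comes entirely from factorizations with all four factors close to $x^{1/4}$, for which we prove only an upper bound.

\subsection{Remarks on the proofs}
Poisson summation in two variables leads to the matrix $q^{-1/2}\Kl_2(an\bar m;q)$. It has norm at most $1$, and this fact alone gives the exponent $1/2$. It is also a tensor product over the primes dividing $q$. Our basic inequality, Lemma \ref{vdc}, deletes some of the tensor factors by one application of Cauchy's inequality. It is an operator form of the $q$-van der Corput method of Heath-Brown \cite{HB0} and Graham and Ringrose \cite{GR} (see also \cite{WX}). A single use of it is close to an argument of Blomer and Mili\'cevi\'c \cite{BM}.

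For Theorem \ref{th3} we group two variables, as in \cite{HB,FKM}. The resulting correlation sums are usually bounded one at a time, and we find cancellation among them by differencing in two dimensions. This is modelled on the classical treatment of $\sum_{n\le x}d_3(n)$. There our exponent would correspond to an error $x^{23/51}$, a little weaker than Kolesnik's $x^{43/96}$ \cite{Ko}. The new algebraic input is the two-dimensional estimate \eqref{corr}.

For the other two theorems we use Lemma \ref{vdc} repeatedly, until only a long product of operators to a small modulus is left. Repeated differencing in Hilbert space is familiar from the work of Bergelson \cite{Be}. We control the product by showing that the rank of a sheaf grows at each step, a kind of bookkeeping that comes from Katz \cite{KaR}. The outcome, Theorem \ref{typeII}, improves on the norm bound for intervals of length $q^{1-\eps}$. For the kernel $\Kl_2(amn;q)$, the norm bound was beaten by Shkredov \cite{Shk} and Pascadi \cite{Pas} through the group $\mathrm{SL}_2$. Our argument uses no finite group.

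\subsection{Notation}
We write $e(z)=e^{2\pi iz}$ and $\widehat V(\xi)=\int V(t)e(-t\xi)\,dt$, and $\bar m$ is a modular inverse. All norms of sequences are $\ell^2$ norms. We put
$$
\Kl_2(z;q)=q^{-1/2}\sum_{\substack{u\bmod q\\(u,q)=1}}e\Bigl(\frac{zu+\bar u}q\Bigr),\qquad
\BB(\alpha,\beta;a,q)=\sum_n\sum_{(m,q)=1}\alpha_n\beta_m\Kl_2(an\bar m;q).
$$
For $Z\ge1$, a \emph{$Z$-weight} is a smooth function $V$ supported in $[1/2,2]$ with $V^{(i)}\ll_iZ^i$ for $i\ge0$. The modulus $q$ is always squarefree, and $q,Z\le x$. The notation $Y\lsim Y'$ means that $Y\ll_\eps Z^Cx^\eps Y'$ for every $\eps>0$, with $C$ absolute.

\section{Summation formulas and operators}

\subsection{Poisson summation}
Let $V_1,V_2$ be $Z$-weights, and let $M_1,M_2,M\ge1$ satisfy $y:=M_1M_2M\le4x$. Let $\beta$ be supported on $[1,M]$, with $\beta_m\ll_\eps x^\eps$. Define
\begin{equation}\label{defw}
w(n)=\sum_{m_1m_2m=n}V_1(m_1/M_1)V_2(m_2/M_2)\beta_m .
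\end{equation}

\begin{lemma}\label{poisson}
For each factorization $q=dr$ with $r>1$, there is a sequence $\alpha^{(r)}$ supported on $|n|\le X_r$, where
\begin{equation}\label{alpha}
X_r=Z^2x^{2\eps}\frac{qr}{M_1M_2},\qquad \|\alpha^{(r)}\|^2\lsim\frac{q^2}{M_1M_2},
\end{equation}
such that
$$
q|E(w;q,a)|\ll1+\sum_{r\mid q,\ r>1}\Sigma_r,\qquad
\Sigma_r=\frac{M_1M_2\sqrt r}{q}\max_{(b,r)=1}\bigl|\BB(\alpha^{(r)},\beta\mathbf 1_{(m,d)=1};b,r)\bigr| .
$$
\end{lemma}

\begin{proof}
For $(m,q)=1$, Poisson summation turns the sum over $m_1m_2\equiv a\bar m\bmod q$ into
$$
\frac{M_1M_2}{q^2}\sum_{n_1,n_2}\widehat V_1\Bigl(\frac{n_1M_1}q\Bigr)\widehat V_2\Bigl(\frac{n_2M_2}q\Bigr)
\sum_{\substack{u\bmod q\\(u,q)=1}}e\Bigl(\frac{n_1u+a\bar mn_2\bar u}q\Bigr).
$$
Put $d=(n_1n_2,q)$, $r=q/d$ and $n_1n_2=dn$. The inner sum equals $c\sqrt r\Kl_2(a\bar dn\bar m;r)$. Here $c$ is a product over $p\mid d$, with factor $p-1$ if $p\mid(n_1,n_2)$ and $-1$ otherwise. In particular $|c|\le(n,d)$.

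The terms with $r=1$ do not depend on $a$, so they cancel in $E(w;q,a)$. In the other terms $n\ne0$, and we may impose $|n_i|\le Zx^\eps q/M_i$ at a negligible cost. Collecting terms according to $n$ gives coefficients $\alpha^{(r)}_n\ll x^\eps(n,d)$. Since $\sum_{0<|n|\le X}(n,d)^2\ll x^\eps dX$, we obtain \eqref{alpha}.
\end{proof}

\subsection{The Kloosterman operator}
Let $p$ be prime and let $\psi$ be a non-trivial additive character of $\Fp$. On $\ell^2(\Fp)$ define
$$
Ff(u)=p^{-1/2}\sum_mf(m)\psi(um),\qquad B_p(j)f(m)=\psi(jm)f(m),
$$
and let $If(m)=f(\bar m)$ for $m\neq0$, with $If(0)=0$. Put $K_p(z)=p^{-1/2}\sum_{u\ne0}\psi(zu+\bar u)$. For $a\ne0$, the operator
$$
U_pf(n)=(FIFIf)(an)=p^{-1/2}\sum_{m\ne0}K_p(an\bar m)f(m)
$$
is a contraction, that is, it has norm at most $1$. The same holds for
$$
A_p(j)=U_p^*B_p(j)U_p,\qquad \widehat A_p(j)=FA_p(j)F^* .
$$

Now write $e(n/q)=\prod_{p\mid q}\psi_p(n)$ and $\ell^2(\Zz/q\Zz)=\bigotimes_{p\mid q}\ell^2(\Fp)$, and use $\psi=\psi_p$ in the factor at $p$. For $r\mid q$, let $U_r$ act as $U_p$ at the primes $p\mid r$ and as the identity elsewhere. Let $B(j)=\bigotimes_pB_p(j)$, which is multiplication by $e(jn/q)$. If sequences are pushed forward to $\Zz/q\Zz$, then
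$$
\BB(\alpha,\beta;a,q)=\sqrt q\,\langle U_q\beta,\bar\alpha\rangle .
$$
For sequences supported on intervals of lengths $X$ and $M$, it follows that
\begin{equation}\label{triv}
|\BB(\alpha,\beta;a,q)|^2\ll q\|\alpha\|^2\|\beta\|^2(1+X/q)(1+M/q).
\end{equation}
In Lemma \ref{poisson} this gives
\begin{equation}\label{trivS}
\Sigma_r^2\lsim r^2(y+qM)(1+M/r).
\end{equation}

\subsection{Van der Corput's inequality for operators}

\begin{lemma}\label{vdc}
Let $f,g\in\ell^2(\Zz/q\Zz)$, with $g$ supported on the image of an interval of length $X$. Let $r,H\ge1$ be integers with $rHX\le q/10$. Let $D$ be any operator, and let $C$ be a contraction commuting with $B(r)$. Then
$$
|\langle CDf,g\rangle|^2\le\frac{4\|g\|^2}{H^2}\sum_{0\le h,h'<H}\bigl|\langle D^*B(r(h-h'))Df,f\rangle\bigr| .
$$
\end{lemma}

\begin{proof}
Choose $n_0$ in the interval and put $Q=H^{-1}\sum_{0\le h<H}e(-rhn_0/q)B(rh)$. This is multiplication by a function whose real part is at least $\cos(\pi/5)>1/2$ on the support of $g$. Hence
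$$
|\langle CDf,g\rangle|\le2\|g\|\,\|QCDf\|=2\|g\|\,\|CQDf\|\le2\|g\|\,\|QDf\| .
$$
Squaring and expanding gives the result.
\end{proof}

\section{Results on trace functions}

In this section $p$ is fixed and omitted from the notation $A_p$, $B_p$, $K_p$. The statements are trivial for bounded $p$. Replacing $j$ by $j\bar a$ reduces them to the case $a=1$. Then
\begin{equation}\label{mob}
A(j)=(FI)^*T_j(FI),\qquad T_jf(b)=f\Bigl(\frac b{1-jb}\Bigr),
\end{equation}
with the convention that $T_jf(b)=0$ if $b=0$ or $jb=1$. The matrix entries of $A(j)$ vanish if $mm'=0$. If $jmm'\ne0$, the substitution $u=1-jb$ gives
\begin{equation}\label{kernel}
A(j)(m,m')=\frac1{\sqrt p}K\Bigl(\frac1{j^2mm'}\Bigr)\psi\Bigl(-\frac1{jm}-\frac1{jm'}\Bigr)-\frac1p\ll p^{-1/2}.
\end{equation}

We use Deligne's Riemann Hypothesis \cite{De} and the Kloosterman sheaves $\cK_k$ on $\mathbb G_m$ \cite{KaG}. The sheaf $\cK_k$ is lisse of rank $k$, normalized to be pure of weight $0$, and tame at $0$, and all its breaks at $\infty$ are $1/k$. Up to sign, its trace function is the normalized Kloosterman sum in $k$ variables, which is $K$ for $k=2$. We write $\cL_{\psi(g)}$ for an Artin--Schreier sheaf.

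\subsection{A two-dimensional sum}

\begin{proposition}\label{twodim}
Let $j\ne0$ and $\widehat A=\widehat A(j)$. Then $\widehat A(u,u')\ll p^{-1/2}$ for all $u,u'$. If $(h,h')\ne(0,0)$, then for all $k,k'$ we have
\begin{equation}\label{corr}
\sum_{u,u'\in\Fp}\widehat A(u+h,u'+h')\overline{\widehat A(u,u')}\,\psi(ku+k'u')\ll1 .
\end{equation}
The implied constants are absolute.
\end{proposition}

\begin{proof}
The $(n,u)$ entry of $U_pF^*$ is $p^{-1/2}K_3(-nu)$ for $nu\ne0$, where $K_3$ is the trace function of $\cK_3$. It is $O(p^{-3/2})$ if exactly one of $n,u$ vanishes, and $O(p^{-1/2})$ if both do. So the first assertion reduces to the well-known bound
$$
\sum_{n\ne0}\overline{K_3(nu)}K_3(nu')\psi(jn)\ll\sqrt p\qquad(juu'\ne0),
$$
which holds because the underlying sheaf has all its breaks at $\infty$ equal to $1$.

By Fourier inversion, and after changing some signs of the parameters, \eqref{corr} amounts to $T\ll1$, where $A=A(j)$ and
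$$
T=\sum_{m,m'}A(m+k,m'+k')\overline{A(m,m')}\,\psi(hm+h'm').
$$
Rescaling the variables, we may take $j=1$. The matrix $A$ is symmetric, so the roles of $(h,k)$ and $(h',k')$ can be exchanged. We have $T=\operatorname{tr}(WAW'A^*)$, where $W$ and $W'$ are unitary, each being a translation composed with a modulation. Changing $A$ by an operator of bounded rank and norm therefore changes $T$ by $O(1)$. In particular we may omit the term $-1/p$ in \eqref{kernel}. Up to symmetry there are three cases.

\emph{Case 1: $h'\ne0$ and $h=k=0$.} By \eqref{mob}, $A$ differs from a unitary operator by one of bounded rank. Here $W$ is the identity, so $T=\operatorname{tr}W'+O(1)=O(1)$.

\emph{Case 2: $hh'\ne0$ and $k=k'=0$.} Putting $t=mm'$ gives
$$
T=p^{-1/2}\sum_{t\ne0}K(1/t)^2K(hh't)+O(1).
$$
The underlying sheaf has all its breaks at $\infty$ equal to $1/2$, so $T\ll1$.

\emph{Case 3: $h'k\ne0$.} Let $\mathcal X=\Aa^1-\{0,-k\}$ and $\mathcal Y=\Aa^1-\{0,-k'\}$, with coordinates $m$ and $m'$. Put
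$$
g(m)=\frac1m-\frac1{m+k}+hm,\qquad \tilde g(m')=\frac1{m'}-\frac1{m'+k'}+h'm',
$$
and define a lisse sheaf of rank $4$ and weight $0$ on $\mathcal X\times\mathcal Y$ by
$$
\cG=\cH\otimes\cL_{\psi(g)},\qquad \cH=\cK_2\Bigl(\frac1{(m+k)(m'+k')}\Bigr)\otimes\cK_2\Bigl(\frac1{mm'}\Bigr).
$$
We must show that the trace function of $\cG\otimes\cL_{\psi(\tilde g)}$ has sum $O(p)$. After opening the Kloosterman sums, its cohomology is, up to a shift and a twist, that of an Artin--Schreier sheaf given by a bounded number of polynomials of bounded degree. Its Betti numbers are therefore bounded \cite[Theorem 12]{KaB}. By \cite{De}, it suffices to prove that $H^3_c$ and $H^4_c$ vanish. From now on we work over $\overline{\mathbb F}_p$.

Let $\pi$ be the projection to $\mathcal Y$. On each geometric fibre, $\cH$ has breaks at most $1/2$ at $m=0$ and $m=-k$, and is tame at $\infty$. Thus $\cG$ has all its breaks equal to $1$ at $0$ and $-k$, and
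\begin{equation}\label{swan}
\Swan_0=\Swan_{-k}=4,\qquad \Swan_\infty=4\cdot\mathbf 1_{h\ne0}.
\end{equation}
Hence $R^i\pi_!\cG=0$ for $i\ne1$. We claim that $\cR=R^1\pi_!\cG$ is tame at $m'=\infty$. Since $h'\ne0$, this makes $\cR\otimes\cL_{\psi(\tilde g)}$ totally wild there. Its $H^2_c$ then vanishes, and the Leray spectral sequence finishes the proof.

To prove the claim, choose lattices and reduce modulo the maximal ideal of the $\ell$-adic coefficient ring. This does not change the breaks. So the fibres still have cohomology only in degree $1$, the integral $H^1_c$ is free, and its formation commutes with reduction. As wild inertia is a pro-$p$ group, it acts trivially if it does so after reduction. We may thus use finite coefficients.

There is now an integer $N$ prime to $p$ such that $\cK_2(z^N)$ extends to a lisse sheaf on $\Aa^1$. Put $m'=s^{-N}$, and let $S$ be the strict henselization of the $s$-line at $0$. The two arguments of $\cK_2$ become
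$$
\frac{s^N}{(m+k)(1+k's^N)},\qquad \frac{s^N}m .
$$
Consider the finite \'etale cover of $\mathcal X\times S$ obtained by extracting $N$-th roots of $m$ and $m+k$. On this cover both arguments are $N$-th powers of regular functions vanishing along $s=0$. It follows that $\cH$ is unramified along $s=0$, so it extends to a lisse sheaf on $\mathcal X\times S$. On the special fibre this extension becomes constant on a cover of degree prime to $p$, so it is tame. Therefore \eqref{swan} holds on the special fibre too.

Deligne's semicontinuity theorem \cite[Corollaire 2.1.2]{La} states that if a sheaf is lisse on a smooth proper relative curve minus disjoint sections, and the sum of its Swan conductors is the same on all geometric fibres, then its sheaves $R^i\pi_!$ are lisse. So $\cR$ becomes unramified after the tame base change $m'=s^{-N}$. This proves the claim.
\end{proof}

\subsection{Long products}

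\begin{proposition}\label{words}
Let $j_1,\dots,j_L$, $h_1,\dots,h_{L-1}$ and $m$ be non-zero elements of $\Fp$. The $(m,m)$ entry of
$$
A(j_L)B(h_{L-1})A(j_{L-1})\cdots B(h_1)A(j_1)
$$
is $O_L(p^{-1/2})$.
\end{proposition}

\begin{proof}
Here a sheaf means a geometrically irreducible middle-extension sheaf of weight $0$ on $\Pp^1$ over $\Fp$. Its trace function $t_\cG$ is bounded by its rank. If $\cG$ is not geometrically of the form $\cL_{\psi(cz)}$, it has a Fourier transform $\FT(\cG)$ of the same kind, with trace function $-Ft_\cG$, and Fourier inversion holds \cite[Chapter 8]{KaG}. The conductor of $\FT(\cG)$ is bounded in terms of that of $\cG$ \cite[Proposition 8.2]{FKM1}.

Let $a_z(\cG)$ be the drop of rank at the geometric point $z$ plus the Swan conductor there. For $h\ne0$ we have
\begin{gather}
\rk\FT^{\pm1}(\cG)\ge\sum_{z\in\Aa^1}a_z(\cG),\label{F1}\\
\sum_{z\in\Pp^1}a_z(\cG)\ge2\rk\cG\quad\text{if $\cG$ is geometrically non-trivial},\label{F2}\\
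a_\infty(\cG)+a_\infty(\cG\otimes\cL_{\psi(hz)})\ge2\rk\cG.\label{F3}
\end{gather}
Indeed, by the Grothendieck--Ogg--Shafarevich formula, the left side of \eqref{F1} exceeds the right by $\Swan_\infty(\cG\otimes\cL_{\psi(cz)})-\rk\cG\ge0$ for generic $c$. The same formula shows that the difference in \eqref{F2} is $\dim H^1(\Pp^1,\cG)$. In \eqref{F3}, each break $\ge1$ of $\cG$ contributes at least $2$ to the first term, and each break $<1$ contributes $2$ to the second.

Say that $\cG$ \emph{represents} $f\in\ell^2(\Fp)$ if its conductor is $O_L(1)$ and $\|f\pm p^{-1/2}t_\cG\|\ll_Lp^{-1/2}$ for some choice of sign. Up to two values, the operators $I$ and $T_j$ are pullbacks by $\iota(z)=1/z$ and $\mu_j(z)=z/(1-jz)$. The operator $B(h)$ corresponds to a twist by $\cL_{\psi(hz)}$. All our operators are contractions, so they do not enlarge earlier errors.

Apply the product to the basis vector $\delta_m$, using \eqref{mob}. The vector $FI\delta_m$ is represented by $\cG_1=\cL_{\psi(z/m)}$. As long as the Fourier transforms exist, the subsequent vectors are represented by
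$$
\cH_i=\iota^*\FT^{-1}(\mu_{j_i}^*\cG_i),\qquad
\cG_{i+1}=\FT\bigl(\iota^*(\cH_i\otimes\cL_{\psi(h_iz)})\bigr).
$$
Let $\gamma_i=\rk\cG_i$, $\rho_i=\rk\cH_i$ and $\rho_0=0$. By \eqref{F1}, $\rho_{i-1}$ bounds the sum of $a_z(\cG_i)$ over $\Aa^1$; for $i=1$ this sum is zero. Likewise $\rho_i$ bounds the sum over $\mu_{j_i}(\Aa^1)$. These two sets cover $\Pp^1$, so \eqref{F2} gives
$$
\rho_{i-1}+\rho_i\ge2\gamma_i .
$$
Again by \eqref{F1}, we have $\gamma_i\ge a_\infty(\cH_i)$ and $\gamma_{i+1}\ge a_\infty(\cH_i\otimes\cL_{\psi(h_iz)})$. So \eqref{F3} gives
$$
\gamma_i+\gamma_{i+1}\ge2\rho_i .
$$
The sequence $\rho_0,\gamma_1,\rho_1,\gamma_2,\dots$ is thus convex. It begins with $0,1$, so it is strictly increasing.

The first Fourier transform exists because $\mu_{j_1}^*\cG_1$ is singular at $1/j_1$. By induction, each later one is applied to a sheaf of rank at least $2$, and so exists as well. The final vector is therefore represented by $\cH_L$, and all its coordinates are $O_L(p^{-1/2})$.
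\end{proof}

\section{Bilinear forms}

\subsection{One smooth variable}

\begin{theorem}\label{typeI}
Let $q=q_0q_1q_2$ be squarefree and $(a,q)=1$. Let $\alpha$ be supported on $|n|\le X$ with $X\ge1$. Let $f(m)=V(m/M)$, where $V$ is a $Z$-weight and $1/2\le M\le q$. Then
$$
|\BB(\alpha,f;a,q)|^2\lsim\|\alpha\|^2Mq\Bigl(\frac{q_0X}q+R\Bigr)
$$
holds with
\begin{equation}\label{R1}
R=\Bigl(1+\frac M{q_0}\Bigr)\Bigl(\frac{q_0}q\Bigr)^{1/2}.
\end{equation}
If $q_0q_1\le\min(M,q/M)$, it also holds with
\begin{equation}\label{R2}
R=\frac{q_1}{q^{1/2}}+\frac1{(q_0q_1)^{1/2}} .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{triv} we may assume that $H=\lfloor q/(20q_0X)\rfloor\ge1$. Apply Lemma \ref{vdc} with $r=q_0$, $C=U_{q_0}$ and $D=U_{q_1q_2}$. The terms $h=h'$ are bounded using $\|f\|^2\ll M$, and we obtain
$$
|\BB|^2\ll\frac{q\|\alpha\|^2}H\Bigl(M+\sum_{0<|j|<H}|S_j|\Bigr),
$$
where
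$$
S_j=\sum_{m\equiv m'\bmod q_0}\overline{f(m)}f(m')\prod_{p\mid q_1q_2}A_p(q_0j)(m,m').
$$
Since $\sum_{0<|j|<H}(j,q)\lsim H$, it suffices to show that $S_j\lsim(j,q)MR$. For \eqref{R1} this follows by using \eqref{kernel} when $p\nmid j$, and the bound $1$ when $p\mid j$.

For \eqref{R2}, put $N=q/M$, so that $q_0q_1\le N\le q_2$. Put
$$
d=(j,q_2),\qquad r_1=dq_1,\qquad r_2=q_2/d,\qquad
\widehat A_i(u,u')=\prod_{p\mid r_i}\widehat A_p(q_0j)(u,u').
$$
The Plancherel formula modulo $q$ and Poisson summation give
$$
S_j=\frac MN\,S,\qquad S=\sum_{\substack{u,u'\in\Zz\\u\equiv u'\bmod q_0}}\overline{W(u)}W(u')\widehat A_1(u,u')\widehat A_2(u,u'),
$$
with $W(u)=\widehat V(-u/N)$. At a negligible cost we cut $W$ off smoothly at $|u|\le Zx^\eps N$. It still satisfies $W^{(i)}\ll_iN^{-i}$.

As $\widehat A_1$ is a contraction on a space of dimension $r_1$, the squares of the moduli of its entries sum to at most $r_1$. Cauchy's inequality over the classes of $(u,u')$ modulo $r_1$ therefore gives
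\begin{equation}\label{cs}
|S|^2\le r_1\sum_{h\equiv h'\bmod q_0}|Y(h,h')|,
\end{equation}
where
$$
Y(h,h')=\sum_{u\equiv u'\bmod q_0}G_{h,h'}(u,u')\,\widehat A_2(u+r_1h,u'+r_1h')\overline{\widehat A_2(u,u')} .
$$
Here $G_{h,h'}$ is a product of four values of $W$ or $\overline W$. It vanishes unless $|h|,|h'|\le H_1:=2Zx^\eps N/r_1$. Since $(q_0j,r_2)=1$, the first part of Proposition \ref{twodim} gives
\begin{equation}\label{diag}
r_1|Y(0,0)|\lsim\frac{r_1N^2}{q_0r_2}=d^2N^2\,\frac{q_1^2}q .
\end{equation}

For $(h,h')\ne(0,0)$, apply Poisson summation modulo $q_0r_2$ in both variables, with dual variables $k,k'$. The Fourier transform of $G_{h,h'}$ contributes
$$
\lsim N^2\Bigl(1+\frac{|k|N}{q_0r_2}\Bigr)^{-2}\Bigl(1+\frac{|k'|N}{q_0r_2}\Bigr)^{-2}.
$$
The complete sum modulo $q_0$ is $q_0\mathbf 1_{q_0\mid k+k'}$. The complete sum modulo a prime $p\mid r_2$ is $O(1)$ by \eqref{corr} if $p\nmid(h,h')$, and is at most $p$ in any case. Hence
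$$
Y(h,h')\lsim(h,h',r_2)\frac{N^2}{q_0r_2^2}\Bigl(1+\frac{q_0r_2}N\Bigr)\Bigl(1+\frac{r_2}N\Bigr)\ll d^2\,(h,h',r_2),
$$
because $N\le dr_2$. Over the non-zero pairs in \eqref{cs} with $|h|,|h'|\le H_1$, we have
$$
\sum(h,h',r_2)\ll\sum_{\substack{c\mid r_2\\c\le H_1}}c\cdot\frac{H_1}c\Bigl(1+\frac{H_1}{cq_0}\Bigr)\lsim\frac N{r_1}\Bigl(1+\frac N{q_0r_1}\Bigr).
$$
As $N\ge q_0q_1$, these pairs contribute $\lsim d^2N^2/(q_0q_1)$ to \eqref{cs}. Together with \eqref{diag}, this gives $S\lsim dNR$, as required.
\end{proof}

\subsection{Two arbitrary variables}

\begin{theorem}\label{typeII}
For every $\eta>0$ there is $\delta_0>0$ with the following property. Let $q$ be squarefree and $P$-smooth, where $P\ge q^\eta$. Let $\alpha$ and $\beta$ each be supported on an interval of length $X$, where $1\le X\le q/(10P^4)$. Then, for $(a,q)=1$,
$$
\BB(\alpha,\beta;a,q)\ll_\eta q^{1/2-\delta_0}\|\alpha\|\,\|\beta\| .
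$$
\end{theorem}

\begin{proof}
We may assume that $\|\alpha\|=\|\beta\|=1$ and that $\beta$ is supported on integers coprime to $q$. Factor $q=sr_1\cdots r_t$ with $P\le s\le P^2$, $r_i\le P^2$ and $t\le1/\eta$. Let $j_0,\dots,j_t$ be independent random variables, each the difference of two independent uniform integers in $[0,s)$. Each $j_i$ is uniformly distributed modulo $s$.

We define contractions $\Gamma_i=\bigotimes_{p\mid q}\Gamma_{i,p}$ by $\Gamma_{0,p}=A_p(j_0)$ and
$$
\Gamma_{i,p}=\begin{cases}B_p(r_ij_i)&\text{if }p\mid r_1\cdots r_i,\\
\Gamma_{i-1,p}^*\,B_p(r_ij_i)\,\Gamma_{i-1,p}&\text{otherwise.}\end{cases}
$$
Put $\sigma_i=\mathbb E|\langle\Gamma_i\beta,\beta\rangle|$. Lemma \ref{vdc}, with $r=1$, $H=s$, $C$ the identity and $D=U_q$, gives $|\BB|^2\le4q\sigma_0$.

For $1\le i\le t$, write $\Gamma_{i-1}=CD$, where $C$ consists of the tensor factors at the primes dividing $r_1\cdots r_i$ and $D$ consists of the others. The factors of $C$ at $p\mid r_1\cdots r_{i-1}$ are diagonal, and $B_p(r_i)$ is the identity for $p\mid r_i$. So $C$ commutes with $B(r_i)$. Also $D^*B(r_ij_i)D=\Gamma_i$. Lemma \ref{vdc}, with $f=g=\beta$, $r=r_i$ and $H=s$, followed by Cauchy's inequality, gives
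$$
\sigma_{i-1}^2\le4\sigma_i .
$$

The $(m,m')$ entry of $\Gamma_t$ vanishes unless $m\equiv m'\bmod q/s$. On the support of $\beta$ this forces $m=m'$. By the Chinese Remainder Theorem,
$$
\sigma_t\le\max_{(m,q)=1}\prod_{p\mid s}\mathbb E|\Gamma_{t,p}(m,m)| .
$$
For $p\mid s$, the operator $\Gamma_{t,p}$ is a product of $2^t$ factors $A_p(\pm j_0)$, separated by factors $B_p(\pm r_ij_i)$. Proposition \ref{words} applies unless $p\mid j_0\cdots j_t$, an event of probability at most $(t+1)/p$. Each expectation is therefore $O_\eta(p^{-1/2})$, and $\sigma_t\ll_\eta s^{-1/3}\le q^{-\eta/3}$. The theorem follows with $\delta_0=2^{-1-1/\eta}\eta/3$.
\end{proof}

\section{Preliminary reductions}\label{red}

Let $Z=x^\zeta$, where $\zeta>0$ is small and will be chosen last, and put $\Delta=1+1/Z$. As in \cite[\S4]{FKM}, write $1=\sum_MV_M(m/M)$ for $m\ge1$. Here $M$ runs over $1,\Delta,\Delta^2,\dots$, and $V_M$ is a non-negative $Z$-weight supported in $[\Delta^{-1},\Delta]$.

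Insert this partition into each of the three or four variables of $d_3$, $d_2\star\beta$ or $d_4$, and keep the boxes $(M_i)$ with $\prod M_i\le x$. There are $\lsim1$ of them. The resulting function differs from the truncation to $n\le x$ only for $n=x(1+O(1/Z))$. For $q\le x^{2/3}$, this changes $E$ by $O(x^{1+\eps}/(Zq))$.

Consequently, if a collection of boxes satisfies
\begin{equation}\label{goal}
qE\lsim x^{1-\delta_1}
\end{equation}
with $\delta_1>0$ independent of $\zeta$, then for small $\zeta$ these boxes and the boundary together contribute $O(x^{1-\zeta/2}/q)$. By Lemma \ref{poisson}, \eqref{goal} follows from the same bound for each $\Sigma_r$.

\section{Conclusion of the proof of Theorem \ref{th3}}

Put $\kappa=28/51-\theta$. We may assume that $\kappa\le1/100$, and we take $\eta=\kappa/2$. Write $x=t^{51}$. Order the variables of a box so that $M_3\le t^{17}$, and apply Lemma \ref{poisson} with $\beta_m=V_3(m/M_3)$ and $M=2M_3$.

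If $r\le t^{25}$, then \eqref{trivS} gives $\Sigma_r^2\lsim t^{101}=x^2/t$. Otherwise write
$$
r=t^{28}/s,\qquad x^\kappa\le s\le t^3 .
$$
We remove the condition $(m,q/r)=1$ by M\"obius inversion. This leaves $\lsim1$ sums in which $M_3$ is replaced by some $M'$ with $1/2\le M'\le M_3$. We may assume $X_r\ge1$, since $\alpha^{(r)}$ vanishes otherwise. Theorem \ref{typeI} for the modulus $r=q_0q_1q_2$, together with \eqref{alpha}, bounds the square of the contribution of each sum to $\Sigma_r$ by
\begin{equation}\label{final}
\lsim r^2(q_0qM'+xR).
\end{equation}
To choose the factorization, note that an $x^\eta$-smooth integer $n$ has a divisor in $(Dx^{-\eta},D]$ whenever $1\le D\le n$.

If $M'\le t^{10}$, take $q_0\in(t^8x^{-\eta},t^8]$. Then $q_0qM'\le t^{46}$, and \eqref{R1} gives $R\ll x^\eta t^{-8}s^{1/2}$.

If $t^{10}<M'\le t^{17}$, take
$$
q_0\in(tx^{-\eta},t],\qquad q_1\in(t^9s^{-1}x^{-\eta},t^9s^{-1}].
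$$
Again $q_0qM'\le t^{46}$. Moreover $q_0q_1\le t^{10}/s\le\min(M',r/M')$, so \eqref{R2} applies and gives $R\ll x^\eta t^{-5}s^{1/2}$.

In both cases \eqref{final} is
$$
\lsim t^{56}s^{-2}\cdot x^\eta t^{46}s^{1/2}=x^{2+\eta}s^{-3/2}\le x^{2-\kappa}.
$$
This proves \eqref{goal} with $\delta_1=\kappa/2$, and hence Theorem \ref{th3}. \qed

\section{Proof of Theorems \ref{thconv} and \ref{th4}}

\subsection{Unbalanced boxes}

\begin{proposition}\label{unbal}
For $0<\eta<1/100$ there is $\delta_1>0$ such that the function $w$ in \eqref{defw} satisfies \eqref{goal} whenever $M\le x^{1/2-6\eta}$, $Z\le x^{\eta/10}$, and $q\le x^{1/2+\delta_1}$ is $x^\eta$-smooth.
\end{proposition}

\begin{proof}
Take $\delta_1=\min(\eta/10,\delta_0/4)$, with $\delta_0$ from Theorem \ref{typeII}. If $r\le x^{1/2-\eta}$ or $y\le x^{1-\eta}$, then \eqref{trivS} suffices.

Otherwise $M_1M_2\ge x^{1/2+5\eta}$. For small $\eps$, both $X_r$ and $M$ are then at most $rx^{-9\eta/2}$. For large $x$, Theorem \ref{typeII} applies to the modulus $r$ with $P=x^\eta$. It gives $\Sigma_r\lsim r^{1-\delta_0}y^{1/2}\ll x^{1-\delta_1}$.
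\end{proof}

In view of Section \ref{red}, this proves Theorem \ref{thconv}.

For $d_4$, order a box so that $M_1\ge\dots\ge M_4$, and let $\beta$ be the convolution of the last two weights. The proposition applies unless $4M_3M_4>x^{1/2-6\eta}$. In that case $x^{1/4-9\eta}\ll M_i\ll x^{1/4+9\eta}$ for all $i$. For large $x$, the total weight of these remaining boxes is therefore supported on $n\le2x$ and lies between $0$ and $d^\flat(n)$, where $d^\flat(n)$ counts the factorizations $n=m_1m_2m_3m_4$ with all $m_i\in[x^{1/4-10\eta},x^{1/4+10\eta}]$.

\subsection{End of the proof}
Put
$$
\mathcal M=\frac x{\varphi(q)}\Bigl(\frac{\varphi(q)}q\Bigr)^4(\log x)^3 .
$$
Restricting three of the variables to $[1,x^{1/4}]$ shows that the main term in Theorem \ref{th4} is $\gg\mathcal M$. It remains to prove, for all $(a,q)=1$ and large $x$, that
\begin{equation}\label{core}
\sum_{\substack{n\le2x\\n\equiv a\bmod q}}d^\flat(n)\ll\eta^{3/2}\mathcal M .
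\end{equation}

Majorize the condition on each $\log m_i$ by a non-negative function whose Fourier transform has compact support. With $T=1/(\eta\log x)$, this gives
$$
d^\flat(n)\ll T^{-4}\int_{[-T,T]^4}f_{\mathbf t}(n)\,d\mathbf t,\qquad
f_{\mathbf t}(n)=\Bigl|\sum_{m_1m_2m_3m_4=n}m_1^{it_1}\cdots m_4^{it_4}\Bigr| .
$$
The function $f_{\mathbf t}$ is multiplicative and bounded by $d_4$. By Shiu's theorem \cite{Shiu}, uniformly in $\mathbf t$ and $q\le x^{2/3}$,
$$
\sum_{\substack{n\le2x\\n\equiv a\bmod q}}f_{\mathbf t}(n)\ll\frac x{\varphi(q)\log x}\exp\Bigl(\sum_{p\le x,\ p\nmid q}\frac{f_{\mathbf t}(p)}p\Bigr).
$$
The inequality $z\le2+z^2/8$ gives
$$
f_{\mathbf t}(p)\le4-\frac14\sum_{i<j}\bigl(1-\cos((t_i-t_j)\log p)\bigr).
$$
For $0<|\tau|\le2T$ we have
$$
\sum_{p\le x,\ p\nmid q}\frac{1-\cos(\tau\log p)}p\ge\log(|\tau|\log x)-O(1).
$$
To see this, keep only the primes $p>e^{1/|\tau|}\ge x^{\eta/2}$ and apply the Prime Number Theorem. The primes dividing $q$ in this range contribute $o(1)$.

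The left side of \eqref{core} is therefore
$$
\ll\mathcal M\,T^{-4}\int_{[-T,T]^4}\prod_{i<j}\bigl(|t_i-t_j|\log x\bigr)^{-1/4}d\mathbf t
=\eta^{3/2}\mathcal M\int_{[-1,1]^4}\prod_{i<j}|u_i-u_j|^{-1/4}d\mathbf u .
$$
Each variable occurs in three factors and $3/4<1$, so the last integral converges by H\"older's inequality. This proves \eqref{core} and Theorem \ref{th4}. \qed

\begin{thebibliography}{99}
\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015).
\bibitem{De} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{FKM1} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25 (2015).
\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{On the exponent of distribution of the ternary divisor function}, Mathematika 61 (2015); arXiv:1304.3199.
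\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Incomplete Kloosterman sums and a divisor problem}, with an appendix by B. Birch and E. Bombieri, Ann. of Math. 121 (1985).
\bibitem{GR} S. Graham and C. Ringrose, \emph{Lower bounds for least quadratic non-residues}, in Analytic Number Theory, Progr. Math. 85 (1990).
\bibitem{HB0} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. 47 (1978).
\bibitem{HB} D. R. Heath-Brown, \emph{The divisor function $d_3(n)$ in arithmetic progressions}, Acta Arith. 47 (1986).
\bibitem{KaG} N. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116 (1988).
\bibitem{KaR} N. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139 (1996).
\bibitem{KaB} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).
\bibitem{Ko} G. Kolesnik, \emph{On the estimation of multiple exponential sums}, in Recent Progress in Analytic Number Theory, vol. 1, Academic Press (1981).
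\bibitem{La} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).
\bibitem{Ng} D. T. Nguyen, \emph{Generalized divisor functions in arithmetic progressions: I}, arXiv:2308.06839.
\bibitem{Par} T. Parry, \emph{The distribution of $d_4(n)$ in arithmetic progressions}, arXiv:2404.04749.
\bibitem{Pas} A. Pascadi, \emph{Non-abelian amplification and bilinear forms with Kloosterman sums}, arXiv:2511.08445.
\bibitem{Sha} P. Sharma, \emph{Bilinear sums with $GL(2)$ coefficients and the exponent of distribution of $d_3$}, Proc. Lond. Math. Soc. 128 (2024).
\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. reine angew. Math. 313 (1980).
\bibitem{Shk} I. Shkredov, \emph{Modular hyperbolas and bilinear forms of Kloosterman sums}, J. Number Theory 220 (2021).
\bibitem{WXZ} F. Wei, B. Xue and Y. Zhang, \emph{General divisor functions in arithmetic progressions to large moduli}, Sci. China Math. 59 (2016).
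\bibitem{WX} J. Wu and P. Xi, \emph{Arithmetic exponent pairs for algebraic trace functions and applications}, with an appendix by W. Sawin, arXiv:1603.07060.
\bibitem{Xi} P. Xi, \emph{Ternary divisor functions in arithmetic progressions to smooth moduli}, Mathematika 64 (2018).
\end{thebibliography}

\end{document}
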